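\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\len}[1]{\langle #1\rangle}

\title[Ball averages on an amenable group of exponential growth]
{Maximal and ergodic theorems for word-metric balls \\ in an amenable group of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averages over word-metric balls satisfy maximal and pointwise ergodic theorems on groups of polynomial
growth and on free groups. For amenable groups of exponential growth no example seems to have been known,
and counterexamples were found recently. We show that such a group exists. It is Baumslag's finitely
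presented metabelian group, with the generators whose Cayley graph is a horocyclic product of three trees.
The Hardy-Littlewood maximal operator of this graph is bounded on $\ell^p$ for all $p>1$, and in every
probability preserving action the ball averages of an $L\log L$ function converge almost everywhere to
its invariant part. The class $L\log L$ cannot be enlarged. For a second generating set of the same group,
both theorems fail in every $L^p$ with $p<\infty$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Given a group $\Gamma$ with a finite symmetric generating set $S$, let $B_n$ be the set of elements of word
length at most $n$. A measure preserving action of $\Gamma$ on a $\sigma$-finite space $(X,\mu)$ gives rise
to the ball averages and their maximal operator,
$$
A_nf(x) = \frac{1}{|B_n|}\sum_{g\in B_n} f(g^{-1}x), \qquad A_*f = \sup_{n\ge 0} A_n|f|.
$$
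When $X=\Gamma$, with counting measure and the action by right translations, $A_*$ is the centered
Hardy-Littlewood maximal operator of the Cayley graph, and we denote it by $\cM$. When $\mu$ is a probability
measure, one asks whether $A_nf$ converges almost everywhere to the conditional expectation $\Pi f$ of $f$
with respect to the invariant sets. This is the ball averaging problem, surveyed by Nevo \cite{Ne}. For its
Hardy-Littlewood counterpart see Fujiwara and Nevo \cite{FN}.

If $\Gamma$ has polynomial growth, the balls are doubling and form a F{\o}lner sequence. Then $A_*$ is of
weak type $(1,1)$ and the ergodic theorem holds in $L^1$; see \cite{Ca,Te} and \cite[Section 5]{Ne}.

The positive results in exponential growth come from non-amenable situations. The Hardy-Littlewood operator
is of weak type $(1,1)$ on symmetric spaces of noncompact type \cite{Str}, on free groups \cite{RT,NT} and on
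hyperbolic groups \cite{FN}. Estimates of type $L(\log L)^c$ are proved in \cite{FN} under a rapid decay
assumption. For actions of free groups the ergodic theorem holds, apart from a parity obstruction, in $L^p$
for $p>1$ by Nevo and Stein \cite{NS} and in $L\log L$ by Bufetov \cite{Bu}. Tao \cite{Ta} showed that it
fails in $L^1$.

Neither group of methods reaches an amenable group of exponential growth. Its balls are not doubling and do
not form a F{\o}lner sequence, so that Lindenstrauss's theorem \cite{Li} does not apply. At the same time
each $A_n$ has norm $1$ on $\ell^2(\Gamma)$, so there is no spectral decay to exploit. The available evidence
is negative. Fujiwara \cite{Fu} recently found solvable groups with word metrics for which $\cM$ is not of
weak type $(1,1)$, and he proved the same for every left-invariant Riemannian metric on Sol. We are not aware
of any amenable group of exponential growth whose word-metric balls have been shown to satisfy a maximal
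inequality in some $L^p$, $p<\infty$, or the pointwise ergodic theorem.

Our purpose is to show that such groups exist. Fix a prime $q$, and let $\Gamma$ be the group of affine
transformations of the field $\F_q(z)$ generated by
\begin{equation} \label{gen}
v\mapsto zv+c, \qquad v\mapsto (z+1)v+c, \qquad v\mapsto \frac{zv+c}{z+1}, \qquad c\in\F_q.
\end{equation}
Let $S$ consist of these maps and their inverses. This is Baumslag's group \cite{Ba} with coefficients taken
modulo $q$. It is metabelian, hence amenable, and it is finitely presented. Its Cayley graph is the
Diestel-Leader graph built from three homogeneous trees \cite{BNW}, and $|B_n|$ is comparable with $n^2q^n$.

We prove that in every action of $\Gamma$ the operator $A_*$ is bounded on $L^p$ for $1<p\le\infty$ and is of
weak type $L\log L$ (Theorem \ref{thm:max}). In every probability preserving action, $A_nf\to\Pi f$ almost
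everywhere for $f\in L\log L$ (Theorem \ref{thm:erg}). Both statements become false in any essentially larger
Orlicz class (Theorem \ref{thm:sharp}). In particular, $\cM$ is bounded on all $\ell^p$, $p>1$, without being
of weak type $(1,1)$. Finally, adding finitely many elements to $S$ destroys both theorems for all $p<\infty$
(Theorem \ref{thm:gen}). Thus their validity is a property of the word metric and not of the group. We leave
open whether $\cM$ can be of weak type $(1,1)$ for a word metric on some amenable group of exponential growth.

The strategy has a parallel in the work of Nowak, Sj\"ogren and Szarek \cite{NSS} on exotic Laguerre, Bessel and
Jacobi semigroups, whose measures also fail to be doubling. They express an exotic kernel as a classical one
conjugated by powers of the variables, and then take the tensor product apart. The supremum is kept only in
the factors covered by a classical maximal theorem, and the other factors are dominated by fixed operators
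bounded on $L^1$. In our setting, the ball $B_n$ is a union of
cosets of spaces of polynomials multiplied by powers of $z$ and $z+1$. Conjugation by such powers turns the
average over a coset into a translate of a product of three conditional expectations, attached to the points
$0$, $-1$ and $\infty$. One of the three goes into a fixed operator. The second is a martingale, to which
Doob's theorem applies. The third combines with the translation to give powers of two commuting Markov
operators. Markov operators and martingales also underlie Bufetov's argument \cite{Bu}.

What makes the group special is the following. The geodesics which account for most of $B_n$ come in
two-parameter families, and their endpoints fill two-dimensional regions in the quotient $\Z^2$ of $\Gamma$.
The translations are therefore averaged out. For the generators of Theorem \ref{thm:gen}, a fixed proportion
of the ball lies over one distant point of $\Z^2$, and $A_n$ behaves like a translation.

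Section \ref{sec:group} describes the word metric. The maximal theorem is proved in Section \ref{sec:max} and
the ergodic theorem in Section \ref{sec:erg}. Section \ref{sec:neg} contains the two negative results.

\subsection*{Notation}
We let $\N=\{0,1,2,\ldots\}$ and denote by $e_1,e_2,e_3$ the standard basis of $\Z^3$. For integer vectors,
inequalities are meant coordinatewise, and so are
\begin{align*}
m\vee m' &= \max(m,m'), & m\wedge m' &= \min(m,m'), & m_+ &= m\vee 0.
\end{align*}
The sum of the coordinates of $m$ is $\len{m}$. The symbol $|\cdot|$ means cardinality for sets and word length
for group elements. For an action of $\Gamma$ we put $\pi(g)f(x)=f(g^{-1}x)$. In the case $X=\Gamma$ this
reads $\pi(g)f(x)=f(xg)$. The constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $q$.

\section{Baumslag's group and its word metric} \label{sec:group}

\subsection{Description of the group}
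Let $\Lambda=\F_q[z,z^{-1},(z+1)^{-1}]$. For $m\in\Z^3$ set $\zeta^m=z^{-m_1}(z+1)^{-m_2}$ and
$$
\Lambda_m=\big\{\zeta^m p : p\in\F_q[z],\ \deg p<\len{m}\big\}.
$$
This is a vector space over $\F_q$, of dimension $\len{m}$ when $\len{m}\ge0$. For $0\neq u\in\Lambda$, let
$\nu_1(u)$ and $\nu_2(u)$ be the orders of the poles of $u$ at $0$ and $-1$, zeros being counted negatively.
Let $\nu_3(u)=1+\deg u$, and put $\nu_i(0)=-\infty$. Then $u\in\Lambda_m$ if and only if $\nu(u)\le m$.
Hence $\Lambda_m\cap\Lambda_{m'}=\Lambda_{m\wedge m'}$, and a count of dimensions gives
\begin{equation} \label{sum}
\Lambda_m+\Lambda_{m'}=\Lambda_{m\vee m'} \qquad \textrm{if } \len{m\wedge m'}\ge0.
\end{equation}

Let $H=\{h\in\Z^3:\len{h}=0\}$, a copy of $\Z^2$. For $h\in H$ we have $\zeta^h\Lambda_m=\Lambda_{m+h}$.
We write $(u,h)$ for the map $v\mapsto\zeta^hv+u$, so that
$$
(u,h)(u',h')=(u+\zeta^hu',\,h+h').
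$$
The maps \eqref{gen} and their inverses make up the six sets
$$
S_{ij}=\Lambda_{e_i}\times\{e_i-e_j\}, \qquad i\neq j.
$$
Indeed, \eqref{gen} lists $S_{31}$, $S_{32}$ and $S_{21}$, and $S_{ij}^{-1}=S_{ji}$. For distinct $i,j,k$,
\begin{equation} \label{pairs}
\textrm{each of the sets $S_{ji}\cup S_{ki}$ and $S_{ki}\cup S_{kj}$ generates $\Gamma=\Lambda\rtimes H$.}
\end{equation}
The reason is that the group generated contains $\{0\}\times H$ and $\Lambda_{e_k}\times\{0\}$, and the spaces
$\zeta^h\Lambda_{e_k}$, $h\in H$, span $\Lambda$.

\subsection{Cells and the associated averages}
Let $\cD=\{(a,b)\in\N^3\times\N^3:\len{a}=\len{b}\}$. To $(a,b)\in\cD$ we attach a \emph{cell} and an operator,
$$
C(a,b)=\Lambda_a\times\{a-b\}, \qquad P(a,b)=q^{-\len{a}}\sum_{g\in C(a,b)}\pi(g).
$$
Each $P(a,b)$ is positive, preserves constants and is a contraction on every $L^p(\mu)$. Note that
$S_{ij}=C(e_i,e_j)$. We put $P_{ij}=P(e_i,e_j)$.

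\begin{lem} \label{lem:mult}
Let $(a,b),(a',b')\in\cD$, and set $a''=a+(a'-b)_+$ and $b''=b'+(b-a')_+$. Then
$$
C(a,b)\,C(a',b')=C(a'',b''), \qquad P(a,b)\,P(a',b')=P(a'',b'').
$$
\end{lem}

\begin{proof}
Let $h=a-b$. If $u$ and $u'$ are independent and uniformly distributed in $\Lambda_a$ and $\Lambda_{a'}$, then
$u+\zeta^hu'$ is uniformly distributed in $\Lambda_a+\Lambda_{h+a'}$. Since $a\wedge(h+a')\ge h$, this space is
$\Lambda_{a\vee(h+a')}=\Lambda_{a''}$, by \eqref{sum}. It remains to observe that $a''-b''=h+a'-b'$.
\end{proof}

In particular, the indices simply add when $b\wedge a'=0$. So $P_{21}$ commutes with $P_{31}$, and $P_{31}$
commutes with $P_{32}$. Further, for $r,s,t\in\N$,
\begin{equation} \label{R}
R(r,s,t):=P_{21}^rP_{31}^sP_{32}^t=P\big((0,r,s+t),(r+s,t,0)\big).
\end{equation}
We denote the corresponding cell $S_{21}^rS_{31}^sS_{32}^t$ by $C(r,s,t)$ and let
$$
\Sigma_n=\sum_{r+s+t=n}R(r,s,t).
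$$

The operator $E_b:=P(b,b)$ is the average over the finite subgroup $\Lambda_b\times\{0\}$, thus a conditional
expectation, and $E_bE_{b'}=E_{b\vee b'}$. Let $T^h=\pi((0,h))$. Since $\Lambda_a=\zeta^{a-b}\Lambda_b$, we get
the conjugation formula
\begin{equation} \label{conj}
P(a,b)=T^{a-b}E_b=T^{a-b}\,E_{b_1e_1}E_{b_2e_2}E_{b_3e_3}.
\end{equation}

The \emph{type} of $g=(u,h)$ is the pair $(a,b)\in\cD$ given by $a=0\vee h\vee\nu(u)$ and $b=a-h$.
The cells containing $g$ are precisely the $C(a+m,b+m)$ with $m\in\N^3$.

\subsection{Word length and the size of balls}
For an ordering $\sigma=(i,j,k)$ of $\{1,2,3\}$ and $(a,b)\in\cD$, let
$$
\delta_\sigma(a,b)=a_i+b_k+\big(a_j+b_j-\len{a}\big)_+.
$$
Lemma \ref{lem:mult} and the statements \eqref{pairs} and \eqref{conj} are invariant under permutations of the
coordinates. We therefore write all formulas for $\sigma=(1,2,3)$. The symbol $\sum_\sigma$ indicates the sum
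of the six expressions obtained by permuting the indices.

The \emph{parameters} of $(a,b)$ for the ordering $(1,2,3)$ are the nonnegative integers
$$
\alpha=a_1,\quad \beta=b_3,\quad \gamma=(a_2-b_1-b_3)_+,\quad r=a_2-\gamma,\quad s=b_1+b_3-r,\quad t=b_2.
$$
They satisfy $r+s+t=\len{a}$, $\alpha+\beta+\gamma=\delta_\sigma(a,b)$ and $\gamma s=0$. They determine the
pair, since
\begin{equation} \label{ab}
a=(\alpha,\ r+\gamma,\ s+t-\alpha-\gamma), \qquad b=(r+s-\beta,\ t,\ \beta).
\end{equation}
By Lemma \ref{lem:mult}, the product of $S_{13}^\alpha S_{23}^\gamma=C((\alpha,\gamma,0),(\alpha+\gamma)e_3)$
and $C(r,s,t)$ is $C(a,(r+s,t,0))$. One more application of the lemma gives
\begin{equation} \label{normal}
C(a,b)=S_{13}^\alpha S_{23}^\gamma\,C(r,s,t)\,S_{13}^\beta, \qquad
P(a,b)=P_{13}^\alpha P_{23}^\gamma\,R(r,s,t)\,P_{13}^\beta.
\end{equation}

The next lemma is a form of the length formula of Stein and Taback \cite{ST}. We include the short proof.

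\begin{lem} \label{lem:length}
If $g$ has type $(a,b)$, then $|g|=\len{a}+\min_\sigma\delta_\sigma(a,b)$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{normal}. Conversely, write $g=(u,h)$ as a product of $n$ generators, and
let $0=h^0,h^1,\ldots,h^n=h$ be the $H$-components of the partial products. Each step raises one coordinate by
$1$ and lowers another by $1$. By Lemma \ref{lem:mult} and induction, $g\in C(m,m-h)$ with
$m=h^0\vee\ldots\vee h^n$. Hence $m\ge a$.

Choose a time $\tau_i$ at which the $i$th coordinate equals $m_i$. We may assume that
$\tau_1\le\tau_2\le\tau_3$. Let $d_i$ be the number of the first $\tau_i$ steps which lower the $i$th
coordinate. This coordinate is raised at least $a_i+d_i$ times up to time $\tau_i$, and it is lowered at least
$b_i$ times afterwards. Each of the first $\tau_1$ steps is counted in some $d_i$, so
$d_1+d_2+d_3\ge\tau_1\ge a_1$. Consequently,
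$$
\tau_3\ge\len{a}+a_1, \qquad n-\tau_3\ge b_3, \qquad \tau_2\ge a_1+a_2, \qquad n-\tau_2\ge b_2+b_3.
$$
These inequalities give $n\ge a_1+b_3+\max(\len{a},a_2+b_2)=\len{a}+\delta_{(1,2,3)}(a,b)$.
\end{proof}

\begin{lem} \label{lem:ball}
For $f\ge0$ and $n\in\N$,
\begin{equation} \label{cover}
\sum_{g\in B_n}\pi(g)f\le\sum_\sigma\ \sum_{\alpha+\beta+\gamma+l\le n}
q^l\,P_{13}^\alpha P_{23}^\gamma\,\Sigma_l\,P_{13}^\beta f.
\end{equation}
The cells $C(r,s,t)$ with $r+s+t=n$ are pairwise disjoint subsets of $B_n$, and
$$
|B_n|\simeq|B_n\setminus B_{n-1}|\simeq(n+1)^2q^n.
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:length}, $B_n$ is covered by the cells with $\len{a}+\delta_\sigma(a,b)\le n$ for some
$\sigma$. Together with \eqref{normal}, this gives \eqref{cover}. Taking $f=1$ we get $|B_n|\lesssim(n+1)^2q^n$.

The cell $C(r,s,t)$ lies over the point $(t-n,\,r-t,\,n-r)$ of $H$, which determines $r$, $s$ and $t$. This
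proves the disjointness. If this cell is written $C(a,b)$, then $a_1=b_3=0$. So its elements have type $(a,b)$,
except those in $C(a-e_2,b-e_2)$ when $r,t\ge1$. At least half of the $q^n$ elements therefore have length
exactly $n$, and the lower bounds follow.
\end{proof}

\section{The ball maximal operator} \label{sec:max}

Let $\Phi(\tau)=\tau\log(e+\tau)$ for $\tau\ge0$. This is a convex function.

\begin{thm} \label{thm:max}
Let $\Gamma$ act on a $\sigma$-finite measure space $(X,\mu)$, preserving the measure. Then
$$
\mu\{A_*f>\lambda\}\lesssim\int_X\Phi\Big(\frac{|f|}{\lambda}\Big)\,d\mu, \qquad \lambda>0,
$$
and $A_*$ is bounded on $L^p(\mu)$ for $1<p\le\infty$, with a bound depending only on $p$ and $q$.
In particular, this applies to the Hardy-Littlewood operator $\cM$ of $(\Gamma,S)$.
\end{thm}

We shall dominate $A_*$ in terms of the two maximal operators
$$
E_*f=\sup_{t\in\N}E_{te_2}|f|, \qquad \cN f=\sup_{n\in\N}L_n|f|,
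$$
where
$$
L_n=\frac{1}{(n+1)^2}\sum_{0\le\xi,\eta\le n}\big(P_{21}^\xi P_{31}^\eta+P_{31}^\xi P_{32}^\eta\big).
$$
This is done in the following two lemmas.

\begin{lem} \label{lem:fact}
Let $r+s+t=n$. Then
$$
R(r,s,t)=
\begin{cases}
P_{21}^{r-t}P_{31}^{n-r}E_{te_2}, & \quad r\ge t,\\
P_{31}^{n-t}P_{32}^{t-r}E_{te_2}, & \quad r<t.
\end{cases}
$$
In the first case the pair of exponents $(\xi,\eta)$ runs once through the lattice points of the triangle
$U_n=\{\xi\ge0,\ \xi+\eta\le n\le\xi+2\eta\}$. In the second case it runs once through those of
$U_n'=\{\eta\ge1,\ \xi+\eta\le n\le2\xi+\eta\}$. Both triangles lie in $[0,n]^2$.
\end{lem}

\begin{lem} \label{lem:dom}
For $f\ge0$,
$$
A_*f\lesssim\sum_\sigma\ \sum_{\alpha,\gamma\in\N}q^{-\alpha-\gamma}P_{13}^\alpha P_{23}^\gamma\,\cN G,
\qquad\textrm{where}\quad G=\sum_{\beta\in\N}q^{-\beta}E_*P_{13}^\beta f.
$$
\end{lem}

\subsection{Proofs of Lemmas \ref{lem:fact} and \ref{lem:dom}}

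\begin{proof}[Proof of Lemma \ref{lem:fact}]
Let $h=(-r-s,\,r-t,\,s+t)$. By \eqref{R} and \eqref{conj}, we have $R(r,s,t)=T^hE_{(r+s)e_1}E_{te_2}$.
The same two formulas show that
\begin{align*}
P_{21}^{r-t}P_{31}^{s+t}&=R(r-t,s+t,0)=T^hE_{(r+s)e_1} && \textrm{if } r\ge t,\\
P_{31}^{r+s}P_{32}^{t-r}&=R(0,r+s,t-r)=T^hE_{(r+s)e_1}E_{(t-r)e_2} && \textrm{if } r<t.
\end{align*}
Multiplying by $E_{te_2}$ on the right, we obtain the stated identities. The triple $(r,s,t)$ equals
$(n-\eta,\ \xi+2\eta-n,\ n-\xi-\eta)$ in the first case and $(n-\xi-\eta,\ 2\xi+\eta-n,\ n-\xi)$ in the second.
This gives the description of the exponents.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Lemma \ref{lem:fact} implies that $\Sigma_l\varphi\le(n+1)^2L_nE_*\varphi$ for $\varphi\ge0$ and $l\le n$.
We insert this in \eqref{cover}, sum the geometric series in $l$ and divide by $|B_n|$. The result is
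$$
A_nf\lesssim\sum_\sigma\ \sum_{\alpha,\beta,\gamma\in\N}q^{-\alpha-\beta-\gamma}
P_{13}^\alpha P_{23}^\gamma\,L_nE_*P_{13}^\beta f.
$$
Since $L_n$ is linear, the sum in $\beta$ can be moved inside it. Finally, $L_nG\le\cN G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
We need three classical results.
\begin{itemize}
\item[(C1)] The subgroups $\Lambda_{te_2}$ increase with $t$, so $(E_{te_2}f)_{t}$ is a reverse martingale.
By Doob's inequality, $\mu\{E_*f>\lambda\}\le\|f\|_1/\lambda$.
\item[(C2)] Let $Q_1$ and $Q_2$ be commuting positive operators which are contractions on $L^1(\mu)$ and on
$L^\infty(\mu)$. Then $\sup_n(n+1)^{-2}\sum_{0\le\xi,\eta\le n}Q_1^\xi Q_2^\eta|f|$ satisfies the weak type
$(1,1)$ estimate with an absolute constant. This is Brunel's theorem \cite{Br}; see also
\cite[Section 6.3]{Kr}. Hence $\cN$ is of weak type $(1,1)$.
\item[(C3)] Let $\varphi_j\ge0$ satisfy $\mu\{\varphi_j>\lambda\}\le1/\lambda$ for all $\lambda>0$. Let $c_j>0$,
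$\sum c_j=1$ and $K=\sum c_j\log(1/c_j)$. Then $\mu\{\sum c_j\varphi_j>\lambda\}\le2(K+2)/\lambda$. This is
due to Stein and Weiss \cite[Lemma 2.3]{SW}.
\end{itemize}

Interpolation shows that $E_*$ and $\cN$ are bounded on $L^p(\mu)$ for $1<p\le\infty$. By Lemma \ref{lem:dom},
so is $A_*$.

For the endpoint estimate we may take $f\ge0$ and $\lambda=1$. Let $\theta>0$. Applying (C1) to the part of
$\varphi\ge0$ which exceeds $\tau/2$, we get
$\mu\{E_*\varphi>\tau\}\le\frac{2}{\tau}\int_{\{\varphi>\tau/2\}}\varphi\,d\mu$. Integration over $\tau>\theta$
gives
$$
\int(E_*\varphi-\theta)_+\,d\mu\le2\int\varphi\log^+\frac{2\varphi}{\theta}\,d\mu\le C_\theta\int\Phi(\varphi)\,d\mu.
$$
Set $G_1=\sum_\beta q^{-\beta}(E_*P_{13}^\beta f-\theta)_+$. Then $G\le2\theta+G_1$. Jensen's inequality gives
$\int\Phi(P_{13}^\beta f)\,d\mu\le\int\Phi(f)\,d\mu$, so that $\|G_1\|_1\le2C_\theta\int\Phi(f)\,d\mu$.
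Fixing $\theta$ small enough, depending only on $q$, we deduce from Lemma \ref{lem:dom} that
$$
A_*f\le\frac12+C\sum_\sigma\ \sum_{\alpha,\gamma\in\N}q^{-\alpha-\gamma}P_{13}^\alpha P_{23}^\gamma\,\cN G_1.
$$
The term with indices $\alpha,\gamma$ is the sum of $q^{\alpha+\gamma}$ translates of $\cN G_1$, each with the
coefficient $q^{-2(\alpha+\gamma)}$. Since $\sum_{\alpha,\gamma}(1+\alpha+\gamma)q^{-\alpha-\gamma}<\infty$, it
follows from (C2) and (C3) that the weak $L^1$ quasinorm of the inner sum is $O(\|G_1\|_1)$. This holds for
each of the six orderings. Hence $\mu\{A_*f>1\}\lesssim\int\Phi(f)\,d\mu$, and Theorem \ref{thm:max} is proved.

\section{Almost everywhere convergence of the ball averages} \label{sec:erg}

In this section $\mu$ is a probability measure, and $L\log L$ is the class of those $f$ for which $\Phi(|f|)$
is integrable.

\begin{thm} \label{thm:erg}
Let $\Gamma$ act on a probability space $(X,\mu)$, preserving the measure. If $f\in L\log L$, then
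$A_nf\to\Pi f$ almost everywhere. If $f\in L^p(\mu)$ with $1\le p<\infty$, then $A_nf\to\Pi f$ in $L^p(\mu)$.
\end{thm}

Since $|B_n\setminus B_{n-1}|\simeq|B_n|$, Theorems \ref{thm:max} and \ref{thm:erg} hold also for the averages
over the spheres $B_n\setminus B_{n-1}$.

Two reductions can be made in the proof.
\begin{itemize}
\item[(R1)] It is enough to prove almost everywhere convergence for bounded $f$. Indeed, the truncations $f_k$
of $f\in L\log L$ satisfy $\int\Phi(|f-f_k|/\lambda)\,d\mu\to0$ for each $\lambda>0$, so Theorem \ref{thm:max}
extends the convergence to $f$. Norm convergence follows by dominated convergence and density.
\item[(R2)] We may assume that $\Pi f=0$, since $A_n\Pi f=\Pi f$.
\end{itemize}
Let $\Delta_n=(n+1)^{-2}\Sigma_n$. Then the theorem follows from two lemmas.

\begin{lem} \label{lem:triangle}
If $f$ is bounded and $\Pi f=0$, then $\Delta_nf\to0$ almost everywhere.
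\end{lem}

\begin{lem} \label{lem:bulk}
Let $J\ge1$ be an integer. There is a finite set of triples $(\alpha,\beta,j)\in\N^3$ such that, for all large $n$,
$$
A_n=\sum_\sigma\ \sum_{(\alpha,\beta,j)}c_n(\alpha,\beta,j)\,P_{13}^\alpha\Delta_{n-j}P_{13}^\beta+K_n.
$$
Here the real coefficients $c_n(\alpha,\beta,j)$ are bounded in $n$, and the norm of $K_n$ on $L^\infty(\mu)$
is $O(q^{-J}+J/n)$.
\end{lem}

Indeed, if $f$ is bounded and $\Pi f=0$, the same is true of $P_{13}^\beta f$. Moreover, $P_{13}^\alpha$ is a
finite average of translations and so preserves almost everywhere convergence. The lemmas thus give
$\limsup_n|A_nf|\lesssim q^{-J}\|f\|_\infty$ almost everywhere, for every $J$.

\subsection{Proof of Lemma \ref{lem:triangle}}
The reverse martingale $E_{te_2}f$ converges almost everywhere to a bounded function $\tilde f$, and
$\Pi\tilde f=0$. The functions $\psi_J=\sup_{t\ge J}|E_{te_2}f-\tilde f|$ decrease to $0$ almost everywhere and
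in $L^1(\mu)$. Let
$$
\Delta_n'=\frac{1}{(n+1)^2}\sum_{(\xi,\eta)\in U_n}P_{21}^\xi P_{31}^\eta, \qquad
\Delta_n''=\frac{1}{(n+1)^2}\sum_{(\xi,\eta)\in U_n'}P_{31}^\xi P_{32}^\eta.
$$
At most $J(n+1)$ triples with $r+s+t=n$ have $t<J$. Therefore Lemma \ref{lem:fact} gives
$$
\big|\Delta_nf-\Delta_n'\tilde f-\Delta_n''\tilde f\big|\le\cN\psi_J+\frac{2J}{n+1}\|f\|_\infty.
$$
By (C2), $\cN\psi_J\to0$ in measure. So the left-hand side tends to $0$ almost everywhere as $n\to\infty$.

We next show that $\Delta_n'\tilde f\to0$ almost everywhere. Consider the functions
\begin{equation} \label{cob}
(I-P_{21})\varphi_1+(I-P_{31})\varphi_2, \qquad \varphi_1,\varphi_2\in L^\infty(\mu).
\end{equation}
Suppose that $\varphi\in L^2(\mu)$ is orthogonal to all of them. Then $\varphi$ is fixed by the adjoints of
$P_{21}$ and $P_{31}$. These are averages of unitary operators, so strict convexity of the norm shows that
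$\pi(g)\varphi=\varphi$ for all $g\in S_{21}\cup S_{31}$. By \eqref{pairs}, $\varphi$ is $\Gamma$-invariant, and
hence orthogonal to $\tilde f$. Thus $\tilde f$ is a limit in $L^2(\mu)$ of functions of the form \eqref{cob}.

The operators $P_{21}$ and $P_{31}$ commute, and every row and column of $U_n$ is an interval. If $\Delta_n'$ is
applied to \eqref{cob}, the sums therefore telescope, and the result tends to $0$ uniformly. Since
$|\Delta_n'\varphi|\le\cN\varphi$, it follows from (C2) that $\Delta_n'\tilde f\to0$ almost everywhere. The same
argument, with the pair $P_{31},P_{32}$, applies to $\Delta_n''\tilde f$. The lemma is proved.

\subsection{Proof of Lemma \ref{lem:bulk}}
Call $(a,b)\in\cD$ \emph{regular} if its parameters for some ordering satisfy
$$
\gamma=0, \qquad \alpha,\beta\le J, \qquad r,s,t>J, \qquad
\varepsilon:=n-(r+s+t+\alpha+\beta+\gamma)\in[0,J].
$$
By \eqref{ab}, every such list of numbers comes from exactly one pair for a given ordering. For the ordering
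$(1,2,3)$, the only coordinates of $a$ and $b$ not exceeding $J$ are then $a_1$ and $b_3$. So a regular pair
determines its ordering. All elements of regular type belong to $B_n$, by Lemma \ref{lem:length}.

Suppose that the type of $g\in B_n$ is not regular, and take the ordering which minimizes $\delta_\sigma$.
Then $\varepsilon\ge0$, and either $\max(\alpha,\beta,\varepsilon)>J$ or $\min(r,s,t)\le J$. Here the case
$\gamma>0$ is included, because it forces $s=0$. The cell of $g$ has $q^{n-\alpha-\beta-\gamma-\varepsilon}$
elements. So the number of these $g$ is $O(q^n(n^2q^{-J}+Jn))$, and we put their contribution into $K_n$.

An element of $C(a,b)$ has type $(a,b)$ unless it lies in $C(a-e_i,b-e_i)$ for some $i$ in the set
$I(a,b)=\{i:a_i\ge1,\ b_i\ge1\}$. Write $e_I=\sum_{i\in I}e_i$, and let $\chi_1,\chi_2,\chi_3$ be its coordinates.
By inclusion and exclusion,
\begin{equation} \label{incl}
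\sum_{g\textrm{ of type }(a,b)}\pi(g)=\sum_{I\subset I(a,b)}(-1)^{|I|}q^{\len{a}-|I|}P(a-e_I,b-e_I).
\end{equation}
Fix the ordering $(1,2,3)$ and $\alpha,\beta,\varepsilon\le J$, and let $l=n-\alpha-\beta-\varepsilon$. For the
regular pairs with these data, $I(a,b)$ does not depend on $r,s,t$. Since $s\ge2$, the pair $(a-e_I,b-e_I)$
again has $\gamma=0$, and \eqref{normal} gives
$$
P(a-e_I,b-e_I)=P_{13}^{\alpha-\chi_1}\,R(r-\chi_2,\ s-\chi_1+\chi_2-\chi_3,\ t-\chi_2)\,P_{13}^{\beta-\chi_3}.
$$
Let $(r,s,t)$ run through the triples with $r+s+t=l$ and $r,s,t>J$. Then the argument of $R$ runs once through
all triples with sum $l-|I|$, except $O(Jn)$ of them. Summing \eqref{incl} over these $(r,s,t)$, we obtain
$$
\sum_I(-1)^{|I|}q^{l-|I|}\,P_{13}^{\alpha-\chi_1}\Sigma_{l-|I|}P_{13}^{\beta-\chi_3}
$$
and an error whose norm on $L^\infty(\mu)$ is $O(Jn\,q^{n-\alpha-\beta-\varepsilon})$. It remains to sum over
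$\alpha,\beta,\varepsilon$ and the orderings, and to divide by $|B_n|\simeq n^2q^n$. This completes the proofs of
the lemma and of Theorem \ref{thm:erg}.

\section{Endpoint behavior and change of generators} \label{sec:neg}

Throughout this section, $\Psi\colon[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, with $\Psi(0)=0$.
Given a finite symmetric generating set of $\Gamma$, we say that its balls are \emph{bad for $\Psi$} if the
following two statements hold.
\begin{itemize}
\item[(B1)] There is no constant $C$ such that $|\{\cM f>1\}|\le C\sum_{x\in\Gamma}\Psi(|f(x)|)$ for all $f$.
\item[(B2)] On the Bernoulli shift $[0,1]^\Gamma$ there is an integrable function $\varphi\ge0$ such that
$\Psi(\varphi)$ is integrable and $\limsup_nA_n\varphi=\infty$ almost everywhere.
\end{itemize}

\begin{thm} \label{thm:sharp}
If $\Psi(\tau)=o(\tau\log\tau)$ as $\tau\to\infty$, then the balls of $S$ are bad for $\Psi$. In particular,
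$\cM$ is not of weak type $(1,1)$, and the pointwise ergodic theorem fails in $L^1$.
\end{thm}

\begin{thm} \label{thm:gen}
The balls of the generating set $S'=S\cup S_{12}^2\cup S_{21}^2$ are bad for every $\Psi$. In particular, the
maximal inequality and the pointwise ergodic theorem fail for them in each $L^p$, $1\le p<\infty$.
\end{thm}

Replacing $\Psi(\tau)$ by $\Psi(\tau)+\tau$, we may assume in both proofs that $\Psi(\tau)\ge\tau$.

\subsection{Reduction to finite sets}
The proof of the following lemma uses the Borel-Cantelli argument familiar from Stein's continuity
principle \cite{St}.

\begin{lem} \label{lem:BC}
Fix a finite symmetric generating set. Suppose that for each $i\ge1$ there are a finitely supported $f_i\ge0$
and a nonempty finite set $\Omega_i\subset\Gamma$ such that $\cM f_i\ge i$ on $\Omega_i$ and
$\sum_x\Psi(f_i(x))\le2^{-i}|\Omega_i|$. Then the balls are bad for $\Psi$.
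\end{lem}

\begin{proof}
Statement (B1) is clear. The shift on $Y=[0,1]^\Gamma$ is essentially free. So there is a set $D_i\subset Y$ of
positive measure for which the translates $g^{-1}D_i$, $g\in\Omega_i\cup\operatorname{supp}f_i$, are pairwise
disjoint. Let $F_i$ equal $f_i(g)$ on each of these translates and $0$ elsewhere. If $x\in\Omega_i$ and
$y\in x^{-1}D_i$, then $F_i(g^{-1}y)\ge f_i(xg)$ for all $g$. Thus $A_*F_i\ge i$ on a set of measure
$p_i=|\Omega_i|\mu(D_i)\le1$. Moreover, $\int\Psi(F_i)\,d\mu\le2^{-i}p_i$.

Take $\lceil1/p_i\rceil$ copies of $Y$ for each $i$, and form the product of all these copies, with the diagonal
action. This is again the Bernoulli shift. Let $\varphi$ be the supremum of the functions $F_i$, each evaluated
on the copies belonging to $i$. Then
$$
\int\Psi(\varphi)\,d\mu\le\sum_i\lceil1/p_i\rceil\,2^{-i}p_i\le2.
$$
The events $\{A_*F_i\ge i\}$ in the different copies are independent, and the sum of their probabilities is
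infinite. Almost surely infinitely many of them occur, and then $A_*\varphi=\infty$. Since each $A_n\varphi$ is
finite almost everywhere, (B2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
In Lemma \ref{lem:fact}, the index of the martingale depends on the position in $H$. We use this to make
different parts of $f$ spread out with different delays, so that their contributions pile up. Delays play a
similar role in the counterexamples of Ornstein \cite{Or} and Tao \cite{Ta}.

Expand $u\in\Lambda$ in a Laurent series at $-1$, as $u=\sum_jc_j(u)(z+1)^{-j}$. If $u\in\Lambda_m$, then
$c_j(u)=0$ for $j>m_2$. For $\len{m}\ge0$,
\begin{equation} \label{digits}
u\mapsto\big(c_j(u)\big)_{m_2-\len{m}<j\le m_2} \quad\textrm{is a bijection of $\Lambda_m$ onto $\F_q^{\len{m}}$,}
\end{equation}
since this linear map has kernel $\Lambda_{m-\len{m}e_2}=\{0\}$.

Let $L\ge1$, $j_k=(2q)^k/2$ and $N=j_{L+1}$. We identify $\F_q$ with $\{0,\ldots,q-1\}$. For $u\in\Lambda$ and
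$w\in\{0,\ldots,q-1\}^L$, put
$$
w(u)=\big(c_{j_1}(u),\ldots,c_{j_L}(u)\big), \qquad \kappa(w)=\sum_{k=1}^Lw_k(2q)^k\in[0,N).
$$
Say that $w'$ \emph{precedes $w$ at level $k$} if $w_k'<w_k$ and $w_l'=w_l$ for all $l>k$. For given $w$ and $k$
there are $w_kq^{k-1}$ such $w'$. Summing geometric series, we find that they satisfy
\begin{equation} \label{lag}
j_k\le\kappa(w)-\kappa(w')<j_{k+1}.
\end{equation}

Let $V=\Lambda_{(4N,4N,4N)}$ and
\begin{align*}
Z&=\big\{(u,h)\in V\times H: |h_1|\le4N,\ h_3=\kappa(w(u))\big\},\\
\Omega&=\big\{(u,h)\in V\times H: 3N\le h_1\le4N,\ -2N\le h_3\le-N,\ \len{w(u)}\ge(q-1)L/2\big\}.
\end{align*}
By \eqref{digits}, $w(u)$ is uniformly distributed when $u$ runs through $V$. Hence $|\Omega|\ge N^2|V|/2$ and
\begin{equation} \label{Zsize}
|Z|=(8N+1)|V|\le18\,|\Omega|/N.
\end{equation}
We claim that the indicator function of $Z$ satisfies
\begin{equation} \label{claim}
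\cM\mathbf{1}_Z\ge cL/N \qquad\textrm{on }\Omega,
\end{equation}
with $c>0$ depending only on $q$.

Let $x=(u,h)\in\Omega$ and $w=w(u)$, and choose the radius $n=h_1+\kappa(w)\in[3N,5N]$. Let $w'$ precede $w$ at
level $k$. Since $N\le\kappa(w')-h_3\le3N$, there are at least $N$ triples in $\N^3$ with $r+s+t=n$ and
$s+t=\kappa(w')-h_3$. For each of them,
$$
x\,C(r,s,t)=(u+\Lambda_m)\times\{h'\},
$$
where $m=h+(0,r,s+t)$ and $h'=m-(r+s,t,0)$. As $\len{m}=n$, we have
$$
m=\big(h_1,\ \kappa(w)-\kappa(w'),\ \kappa(w')\big), \qquad h_3'=\kappa(w'), \qquad -N\le h_1'\le4N.
$$
In particular, $u+\Lambda_m\subset V$ and $m_2-\len{m}<0$. Let $v$ run through $u+\Lambda_m$. By \eqref{digits} and
\eqref{lag}, the first $k$ coordinates of $w(v)$ are jointly uniformly distributed, and the others agree with
those of $w$, thus with those of $w'$. So $w(v)=w'$ for exactly $q^{n-k}$ values of $v$, and then $(v,h')\in Z$.

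By Lemma \ref{lem:ball}, the sets $x\,C(r,s,t)$ arising from all the $w'$ are disjoint subsets of $xB_n$. Therefore
$$
|xB_n\cap Z|\ge\sum_{k=1}^Lw_kq^{k-1}\cdot N\cdot q^{n-k}=Nq^{n-1}\len{w}\gtrsim LNq^n.
$$
Since $|B_n|\lesssim N^2q^n$, this proves \eqref{claim}.

Given $i$, let $f_i=\frac{iN}{cL}\mathbf{1}_Z$. Then $\cM f_i\ge i$ on $\Omega$, and by \eqref{Zsize}
$$
\frac{1}{|\Omega|}\sum_x\Psi(f_i(x))\le\frac{18}{N}\,\Psi\Big(\frac{iN}{cL}\Big).
$$
As $\log N\simeq L$, the right-hand side tends to $0$ when $L\to\infty$. An application of Lemma \ref{lem:BC}
finishes the proof.

\subsection{Proof of Theorem \ref{thm:gen}}
Let $B_n'$ denote the balls of $S'$. We first show that
\begin{equation} \label{vol'}
|B_n'|\lesssim q^{2n}.
\end{equation}
Let $g\in B_n'$ have type $(a,b)$, and put $d=2n-\len{a}$. Write $g$ as a product of at most $n$ elements of
$S'$, of which $d'$ belong to $S$. This gives an $S$-word for $g$ of length at most $2n-d'$. By Lemma
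\ref{lem:length}, we have $0\le d'\le d$, and $\delta_\sigma(a,b)\le d$ for some $\sigma=(i,j,k)$. The third
coordinate in $H$ changes at most $d'$ times along this word. As in the proof of Lemma \ref{lem:length}, it
follows that $a_3,b_3\le d$.

Next we verify that $\min(a_1+b_2,\,a_2+b_1)\le4d$. We know that $a_i+b_k\le d$ and $a_j+b_j\le\len{a}+d$.
If $j=3$, the first of these inequalities suffices. If $k=3$, then $a_j=\len{a}-a_i-a_3\ge\len{a}-2d$, so that
$b_j\le3d$ and $a_i+b_j\le4d$. If $i=3$, we get in the same way $a_j+b_k\le4d$. Thus $O((1+d)^4)$ types are
possible for each $d$. Each of them has at most $q^{2n-d}$ elements, and \eqref{vol'} follows.

Now let $N\ge1$, $V=\Lambda_{2Ne_2}$ and
$$
Z=V\times\{0\}, \qquad \Omega=V\times\{2n(e_2-e_1):1\le n\le N\}.
$$
The ball $B_n'$ contains the cell $S_{12}^{2n}=C(2ne_1,2ne_2)$, which has $q^{2n}$ elements. For
$x=(u,2n(e_2-e_1))\in\Omega$,
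$$
x\,S_{12}^{2n}=(u+\Lambda_{2ne_2})\times\{0\}\subset Z.
$$
By \eqref{vol'}, the maximal function of $\mathbf{1}_Z$ for the generators $S'$ is at least some constant $c>0$
on $\Omega$, where $c$ depends only on $q$. Since $|\Omega|=N|Z|$, the functions $f_i=(i/c)\mathbf{1}_Z$ satisfy
the hypotheses of Lemma \ref{lem:BC} as soon as $N\ge2^i\Psi(i/c)$. Theorem \ref{thm:gen} is proved.

\begin{thebibliography}{99}

\bibitem{BNW} L. Bartholdi, M. Neuhauser, W. Woess,
\emph{Horocyclic products of trees},
J. Eur. Math. Soc. 10 (2008), 771--816.

\bibitem{Ba} G. Baumslag,
\emph{A finitely presented metabelian group with a free abelian derived group of infinite rank},
Proc. Amer. Math. Soc. 35 (1972), 61--62.

\bibitem{Br} A. Brunel,
\emph{Th\'eor\`eme ergodique ponctuel pour un semi-groupe commutatif finiment engendr\'e de contractions de $L^1$},
Ann. Inst. H. Poincar\'e Sect. B 9 (1973), 327--343.

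\bibitem{Bu} A. I. Bufetov,
\emph{Convergence of spherical averages for actions of free groups},
Ann. of Math. 155 (2002), 929--944.

\bibitem{Ca} A. P. Calder\'on,
\emph{A general ergodic theorem},
Ann. of Math. 58 (1953), 182--191.

\bibitem{Fu} K. Fujiwara,
\emph{Counterexamples to Hardy--Littlewood maximal inequalities on solvable groups},
preprint, 2026, arXiv:2610.08121.

\bibitem{FN} K. Fujiwara, A. Nevo,
\emph{Hardy-Littlewood maximal operator on spaces with exponential volume growth},
preprint, 2025, arXiv:2505.07682.

\bibitem{Kr} U. Krengel,
\emph{Ergodic theorems},
de Gruyter, Berlin, 1985.

\bibitem{Li} E. Lindenstrauss,
\emph{Pointwise theorems for amenable groups},
Invent. Math. 146 (2001), 259--295.

\bibitem{NT} A. Naor, T. Tao,
\emph{Random martingales and localization of maximal inequalities},
J. Funct. Anal. 259 (2010), 731--779.

\bibitem{Ne} A. Nevo,
\emph{Pointwise ergodic theorems for actions of groups},
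in: Handbook of dynamical systems, Vol. 1B, Elsevier, Amsterdam, 2006, 871--982.

\bibitem{NS} A. Nevo, E. M. Stein,
\emph{A generalization of Birkhoff's pointwise ergodic theorem},
Acta Math. 173 (1994), 135--154.

\bibitem{NSS} A. Nowak, P. Sj\"ogren, T. Z. Szarek,
\emph{Maximal operators of exotic and non-exotic Laguerre and other semigroups associated with classical
orthogonal expansions},
Adv. Math. 318 (2017), 307--354, arXiv:1607.00979.

\bibitem{Or} D. Ornstein,
\emph{On the pointwise behavior of iterates of a self-adjoint operator},
J. Math. Mech. 18 (1968), 473--477.

\bibitem{RT} R. Rochberg, M. Taibleson,
\emph{Factorization of the Green's operator and weak-type estimates for a random walk on a tree},
Publ. Mat. 35 (1991), 187--207.

\bibitem{St} E. M. Stein,
\emph{On limits of sequences of operators},
Ann. of Math. 74 (1961), 140--170.

\bibitem{SW} E. M. Stein, N. J. Weiss,
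\emph{On the convergence of Poisson integrals},
Trans. Amer. Math. Soc. 140 (1969), 35--54.

\bibitem{ST} M. Stein, J. Taback,
\emph{Metric properties of Diestel-Leader groups},
Michigan Math. J. 62 (2013), 365--386.

\bibitem{Str} J.-O. Str\"omberg,
\emph{Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces},
Ann. of Math. 114 (1981), 115--126.

\bibitem{Ta} T. Tao,
\emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group},
Forum Math. Sigma 3 (2015), e27.

\bibitem{Te} R. Tessera,
\emph{Volume of spheres in doubling metric measured spaces and in groups of polynomial growth},
Bull. Soc. Math. France 135 (2007), 47--64.

\end{thebibliography}

\end{document}
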